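# A short proof of the embedding theorem for $\mathcal M,\mathcal N$-adhesive categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelnovo and Miculan proved that a category with well-behaved $\mathcal M,\mathcal N$-pushouts embeds in a sheaf topos if its split monomorphisms and unions of subobjects satisfy certain closure conditions. We give a short, self-contained proof. It rests on one observation: in a pushout $B+_AC$, a suitable subobject of $B$ containing $A$ is a union of fibres of $B\to B+_AC$. The same proof embeds every $\mathcal M,\mathcal N$-adhesive category with pullbacks, without the earlier hypotheses on split monomorphisms and codiagonals. It also yields short proofs of both theorems relating adhesivity to unions.

## 1. Statement and background

### Setting

Throughout, $\mathbf X$ is a category with pullbacks, $\mathcal M$ is a class of monomorphisms and $\mathcal N$ is a class of arrows. An $\mathcal M,\mathcal N$-pushout, or *special square*, is a pushout

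$$
\begin{array}{ccc}
A&\xrightarrow{\ n\ }&C\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle p}\\
B&\xrightarrow{\ q\ }&D
\end{array}
\qquad m\in\mathcal M,\quad n\in\mathcal N.
\tag{1}
$$

We make two standing assumptions.

* **(H1)** Both classes are stable under pullback and pushout. The class $\mathcal N$ contains the identities, and $g,gf\in\mathcal N$ implies $f\in\mathcal N$.
* **(H2)** Every span $(m,n)$ as in (1) has a pushout. This square is also a pullback, and it remains a pushout when pulled back along any arrow $T\to D$.

In the terminology of [CM], (H1) is part of the definition of a *preadhesive structure*, and (H2) is the condition $\mathcal M\subseteq\mathcal N_{\mathsf a}$.

We consider two further conditions.

* **(U)** The class $\mathcal M$ contains the split monos and is *closed under $\mathcal M,\mathcal N$-unions*: it contains every mono representing the join of a subobject in $\mathcal M$ and a subobject in $\mathcal M\cap\mathcal N$.
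* **(V)** Every special square is *Van Kampen*: in a commutative cube with bottom face (1) whose faces over $m$ and $n$ are pullbacks, the top face is a pushout if and only if the faces over $p$ and $q$ are pullbacks.

A category with pullbacks and a preadhesive structure is *$\mathcal M,\mathcal N$-adhesive* if the pushouts (1) exist and satisfy (V). It then satisfies (H2). Indeed, stability is half of (V). To see that (1) is a pullback, apply (V), as in [LS], to the cube whose top face is the pushout of $1_A$ along $n$ and whose vertical arrows are $1_A,m,1_C,p$. Its face over $q$ is (1).

A *cover* of $D$ is a pair $\{p,q\}$ arising from a special square. For a presheaf $F$, write $z\cdot f$ for $F(f)(z)$. A pair $(b,c)\in FB\times FC$ is *compatible* if, for all arrows $f,g,h,h'$,

$$
ph=ph'\Rightarrow c\cdot h=c\cdot h',\qquad
qf=ph\Rightarrow b\cdot f=c\cdot h,\qquad
qf=qg\Rightarrow b\cdot f=b\cdot g.
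\tag{2}
$$

The presheaf is a *sheaf* if, for every cover, each compatible pair is $(d\cdot q,d\cdot p)$ for a unique $d\in FD$. This is the site used in [CM]. Its category of sheaves $\mathbf{Sh}(\mathbf X)$ is a Grothendieck topos when $\mathbf X$ is small. For large $\mathbf X$ one passes to a larger universe, as usual. No argument below uses smallness.

### Results

**Theorem 1.** *Assume (U) or (V). A presheaf is a sheaf if and only if it sends special squares to pullbacks. The Yoneda embedding factors through a full and faithful functor $y:\mathbf X\to\mathbf{Sh}(\mathbf X)$, which preserves pullbacks and sends special squares to pushouts.*

**Theorem 2.**

* (a) *(U) implies (V).*
* (b) *Suppose that $\mathcal M$ contains the split monos and that $\mathcal N$ contains the codiagonal $X+_SX\to X$ of every $S\to X$ in $\mathcal M\cap\mathcal N$. Then (V) implies (U).*

### Previous results

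Lack [L] proved the embedding theorem for adhesive categories. Garner and Lack [GL] extended it to quasiadhesive categories. For this they needed the theorem of Johnstone, Lack and Sobociński [JLS] that regular subobjects in such a category are closed under unions.

Castelnovo and Miculan generalized these arguments. Their main theorem [CM, §6] is Theorem 1 under (U), for a preadhesive structure in which $\mathcal N$ also contains the split monos. In the same setting they prove Theorem 2 [CM, §§4–5]. They embed an $\mathcal M,\mathcal N$-adhesive category by first deducing (U) from (V). This is the longest argument in their paper, and it requires the extra hypotheses of Theorem 2(b).

These are the simplest earlier proofs I know. They construct the kernel pairs of $n$ and $q$, analyse four squares relating them, and prove that the square of diagonals is a pushout. In [GL] and [CM] this depends on an effective-union theorem, which in turn depends on a special cancellation lemma for pullbacks.

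### What is new

1. A saturation property (Lemma 2) replaces the analysis of kernel pairs, and an argument by cases replaces the cancellation lemma. Beyond universal properties, the proof of Theorem 1 uses only the ordinary pasting laws and the Yoneda lemma.
2. Saturation follows immediately from (V) as well. The embedding therefore no longer depends on the implication from (V) to (U), and it holds for **every** $\mathcal M,\mathcal N$-adhesive category with pullbacks.
3. Both parts of Theorem 2 become short consequences of Lemma 3.

The second point is a strict strengthening. Simple directed graphs are $\mathcal M,\mathcal N$-adhesive for $\mathcal M$ the regular monos (induced subgraphs) and $\mathcal N$ all monos [CM, §2]. They fail (U), because the join of the two endpoints of an edge omits the edge.

Section 2 contains the whole proof of Theorem 1. Section 3 proves Theorem 2 and is not needed for the embedding.

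## 2. Proof of the embedding theorem

Write $x\le k$ when the arrow $x$ factors through the arrow $k$. In a special square (1), we have $p\in\mathcal M$ and $q\in\mathcal N$ by (H1).

**Arguing by cases.** Pulling (1) back along any $x:T\to D$ gives another special square. Hence

$$
T\text{ has a cover }\{u,v\}\text{ with }xu\le p\text{ and }xv\le q.
\tag{3}
$$

In particular, the covers form a coverage.

Two arrows out of $T$ are equal if they agree on a cover $\{u,v\}$, since $T$ is a pushout. Likewise, if $k$ is monic and $zu,zv\le k$, then $z\le k$. Indeed, the two factorizations agree on the initial corner of the square because $k$ is monic, so they glue.

Thus, to prove an equation or a factorization through a mono, we may restrict all arrows out of $T$ to each member of a cover in turn. We keep the same names for the restricted arrows and say that we argue *by cases*. For example, (3) lets us assume that $x\le p$ or $x\le q$. This can be repeated.

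**Lemma 1 (unions).** *Let $m:A\to B$ be in $\mathcal M$ and let $s:S\to B$ be a mono in $\mathcal N$. They have a join $e:E\to B$, and the inclusions $i:A\to E$ and $j:S\to E$ form a cover.*

*Proof.* Let $E$ be the pushout of $A\leftarrow A\times_BS\to S$, with coprojections $i,j$. This square is special, so $\{i,j\}$ is a cover. Define $e$ by $ei=m$ and $ej=s$.

Suppose that $ex=ex'$. By cases, each of $x,x'$ factors through $i$ or $j$. If they factor through the same one, then $x=x'$ because $m$ and $s$ are monic. Otherwise, say $x=ia$ and $x'=jt$. Then $ma=st$, so $(a,t)$ factors through $A\times_BS$, and again $x=x'$.

Thus $e$ is monic. By cases, it factors through every subobject containing $m$ and $s$. ∎

**Lemma 2 (saturation).** *Take a special square (1) and a mono $e:E\to B$ with $m\le e$. Suppose that $e\in\mathcal M$, or that the square is Van Kampen. If $qf=qg$ and $f\le e$, then $g\le e$.*

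*Proof.* Write $m=ei$. Since $e$ is monic, $i$ is a pullback of $m$ along $e$, so $i\in\mathcal M$. Pushing out $i$ along $n$ divides (1) into two pushouts:

$$
\begin{array}{ccc}
A&\xrightarrow{\ n\ }&C\\
{\scriptstyle i}\downarrow&&\downarrow\\
E&\xrightarrow{\ r\ }&E'\\
{\scriptstyle e}\downarrow&&\downarrow{\scriptstyle e'}\\
B&\xrightarrow{\ q\ }&D
\end{array}
$$

We claim that the lower square is a pullback. If $e\in\mathcal M$, it is special because $r\in\mathcal N$, so (H2) applies. If (1) is Van Kampen, use the cube with the upper square on top and vertical arrows $1_A,e,1_C,e'$. Its faces over $m$ and $n$ are pullbacks, and its face over $q$ is the lower square.

Now $f\le e$ gives $qg=qf\le e'$, and hence $g\le e$. ∎

The next lemma says that $q$ is injective outside $A$.

**Lemma 3.** *Assume (U) or (V). Take a special square (1) and $f,g:T\to B$ with $qf=qg$. Then $T$ has a cover $\{u,v\}$ with $gu\le m$ and $fv=gv$.*

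*Proof.* Pull (1) back along $qf$. It suffices to treat the sections $(1,f),(1,g):T\to T\times_DB$ and then project to $B$. So we may assume that $T=D$ and $qf=qg=1$.

Now $f$ is a split mono, and $f\in\mathcal N$ because $q,qf\in\mathcal N$. Let $e:E\to B$ be the join of $m$ and $f$ from Lemma 1. Under (U), we have $f\in\mathcal M\cap\mathcal N$ and so $e\in\mathcal M$. Under either hypothesis, then, Lemma 2 gives $g=ex$ for some $x:T\to E$.

Apply (3) to $x$ and the cover of $E$. This gives a cover $\{u,v\}$ with $gu\le m$ and $gv=fh$ for some $h$. Composing the last equation with $q$ gives $h=v$. ∎

**Proof of Theorem 1.** A compatible pair satisfies $b\cdot m=c\cdot n$. Hence a presheaf sending special squares to pullbacks is a sheaf.

Conversely, let $F$ be a sheaf and suppose that $b\cdot m=c\cdot n$. We must check the three conditions (2). The first holds because $p$ is monic, and the second because (1) is a pullback. For the third, let $qf=qg$ and take $\{u,v\}$ from Lemma 3. Since $gu\le m$, we have $qfu=qgu=ph$ for some $h$. The second condition then gives

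$$b\cdot fu=c\cdot h=b\cdot gu.$$

Also $b\cdot fv=b\cdot gv$. So $b\cdot f$ and $b\cdot g$ agree on a cover, and they are equal because $F$ is a sheaf. This proves the first assertion.

Representable presheaves send pushouts to pullbacks, so they are sheaves. The resulting functor $y$ is full and faithful and preserves pullbacks, because the Yoneda embedding has these properties. Finally, for every sheaf $F$, the functor $\mathrm{Hom}(y(-),F)\cong F$ sends (1) to a pullback. This says exactly that $y$ sends (1) to a pushout. ∎

## 3. Adhesivity and unions

Lemma 3 gives a second way to argue by cases: whenever $qf=qg$, we may assume that $f=g$ or $g\le m$.

**Proof of Theorem 2(a).** One half of (V) is contained in (H2). For the other, take a cube over (1) whose faces over $m$ and $n$ are pullbacks and whose top face is a pushout. Denote the top face by primes, and the vertical arrows into $A,B,C,D$ by $\alpha,\beta,\gamma,\delta$. The top face is special by (H1).

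*The face over $p$ is a pullback.* Since $p$ and $p'$ are monic, it suffices to show that $\delta x\le p$ implies $x\le p'$. By cases, we may assume that $x=q'b'$. Then $q\beta b'\le p$. The bottom face is a pullback, so $\beta b'\le m$. The face over $m$ is a pullback, so $b'\le m'$. Hence $x\le p'$.

*The comparison $k=(\beta,q'):B'\to B\times_DD'$ is monic.* Let $kf=kg$. By Lemma 3 for the top face, we may assume that $g\le m'$. Then $\beta f=\beta g\le m$, so $f\le m'$ too. But $km'=(m\alpha,p'n')$ is monic, because $m,p'$ are monic and $\alpha,n'$ are jointly monic. Hence $f=g$.

*Every $(b,x):T\to B\times_DD'$ factors through $k$.* First suppose that $x=p'c'$. Then $qb=p\gamma c'$, so there is $a$ with $ma=b$ and $na=\gamma c'$. The face over $n$ gives $a'$ with $\alpha a'=a$ and $n'a'=c'$. Thus $(b,x)=km'a'$.

By cases, it remains to treat $x=q'b'$. Then $q\beta b'=qb$, so by Lemma 3 we may assume that $\beta b'=b$ or $b\le m$. In the first case, $(b,x)=kb'$. In the second, $\delta x=qb\le p$, so $x\le p'$, which we have already treated.

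The mono $k$ therefore has a section and is invertible. So the face over $q$ is a pullback. ∎

**Proof of Theorem 2(b).** Let $a:C\to X$ be in $\mathcal M$ and let $s:S\to X$ be in $\mathcal M\cap\mathcal N$. We exhibit their join as a pullback of a split mono.

Let $B=X+_SX$, with coprojections $i_1,i_2$ and codiagonal $\nabla\in\mathcal N$. Let $A=B\times_XC$. Its projections $m:A\to B$ and $n:A\to C$ lie in $\mathcal M$ and $\mathcal N$ respectively, so we can form their pushout (1).

Since $\nabla m=an$, the arrow $\nabla$ factors through $q$. Hence $qi_1,qi_2:X\to D$ have a common retraction. The two projections of their pullback therefore coincide, and give their equalizer $w:W\to X$. As a pullback of a split mono, $w$ lies in $\mathcal M$, and so does every mono representing the same subobject.

We have $s\le w$, since $i_1s=i_2s$. For $t=1,2$, the arrow $l_t=(i_ta,1):C\to A$ satisfies

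$$qi_ta=qml_t=pnl_t=p.$$

Thus $a\le w$ as well.

Finally, let $k$ be any mono with $a,s\le k$. We prove that $w\le k$ by cases, applying Lemma 3 to $qi_1w=qi_2w$. If $i_1w=i_2w$, then $w\le s$, because the special square defining $B$ is a pullback. If $i_2w\le m$, then $w=\nabla i_2w\le\nabla m\le a$. In both cases $w\le k$. So $w$ is the join of $a$ and $s$. ∎

## 4. Sources of the ideas

The site and the concluding Yoneda argument are those of [L], [GL] and [CM].

Lemma 3 is an elementwise form of Voevodsky's regularity condition for cd-structures, and the passage from regularity to the description of sheaves appears in [Vo, §2]. Arguing by cases is ordinary local reasoning on a site. For its relation to exactness conditions and Kock's postulated colimits, see [GL2, §6].

The statement of Lemma 1 is known from [LS], [GL, Proposition 2.4] and [CM, §3]. The pushout pasting in Lemma 2 is adapted from the end of the proof of [GL, Lemma 2.5], where it is applied to one particular subobject of a kernel pair. Garner and Lack trace that argument to Lack and Sobociński.

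The object $D$ in the proof of Theorem 2(b) is the one constructed in [GL, Proposition 4.4], following [JLS], and in [CM, §5]. There it is used to factor the union through an epimorphism, which [CM] then proves invertible by a separate, long argument. Lemma 3 makes both steps unnecessary.

## References

[CM] D. Castelnovo and M. Miculan, *On the axioms of $\mathcal M,\mathcal N$-adhesive categories*, Logical Methods in Computer Science 21(1) (2025), article 22. arXiv:2401.12638.

[GL] R. Garner and S. Lack, *On the axioms for adhesive and quasiadhesive categories*, Theory and Applications of Categories 27 (2012). arXiv:1108.2934.

[GL2] R. Garner and S. Lack, *Lex colimits*, Journal of Pure and Applied Algebra 216 (2012). arXiv:1107.0778.

[JLS] P. T. Johnstone, S. Lack and P. Sobociński, *Quasitoposes, quasiadhesive categories and Artin glueing*, in Algebra and Coalgebra in Computer Science, LNCS 4624, Springer, 2007, 312–326.

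[L] S. Lack, *An embedding theorem for adhesive categories*, Theory and Applications of Categories 25 (2011). arXiv:1103.0600.

[LS] S. Lack and P. Sobociński, *Adhesive and quasiadhesive categories*, Theoretical Informatics and Applications 39 (2005), 511–545.

[Vo] V. Voevodsky, *Homotopy theory of simplicial sheaves in completely decomposable topologies*, Journal of Pure and Applied Algebra 214 (2010), 1384–1398. arXiv:0805.4578.
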